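# Exact power-law decay of correlations in pseudo-integrable barrier billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** The barrier billiard is known to have a singular continuous spectral component. We determine how fast the corresponding correlations decay. For every barrier length and almost every direction, the position autocorrelation has modulus $\tau^{-\gamma+o(1)}$ outside a set of times of density zero. Here $\gamma\in(0,1/2]$ is a Lyapunov exponent of an auxiliary surface of genus three. For the billiard of Hannay and McCraw, $\gamma=1/2$ exactly. The upper bound is extended to Lipschitz observables in all almost-integrable billiards.

PACS number: 05.45.-a

Billiards in rational polygons are among the simplest systems between integrability and chaos. A trajectory is confined to a flat invariant surface, usually of genus larger than one [1], and the flow on it is never mixing [2]. The autocorrelation function (AF) of an observable can nevertheless tend to zero along almost all times. This happens exactly when its spectrum is continuous.

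Arana-Herrera, Chaika and Forni [3] have shown that the flow is weakly mixing in almost every direction unless the surface has an affine map onto a circle. The main exceptions are the almost-integrable billiards [4], whose invariant surfaces are branched covers of a torus. One of them is the barrier billiard [5]. Using results on skew products [7], Wiersig [6] proved that it has a singular continuous component for almost all parameters, and he conjectured the same for all almost-integrable billiards. The eigenvalues and the rigidity of these skew products were later analysed in [8,9].

Much less is known about rates. For typical surfaces of higher genus, time-averaged correlations are bounded by some power of the time [10–12], but the exponents are not explicit and torus covers are excluded. For the barrier billiard there are renormalization studies at special winding numbers [13,14], and numerical exponents which fluctuate strongly with the parameters [6]. To our knowledge the size of the AF at a typical time has not been determined for any such flow.

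In this letter we determine it for the barrier billiard. We write the AF as an intersection number on a second flat surface, whose points are pairs of points of the first. Its size is then read off from a Lyapunov exponent, in the manner of Zorich [15], Forni [16], and Delecroix, Hubert and Lelièvre [17]. The new difficulties are that this surface changes with the time lag, and that cancellations must be excluded at almost all lags. We exclude them by reducing a monodromy group modulo a prime, a device borrowed from random walks on groups [18].

The table is a rectangle of height 1 with a barrier of length $1-\beta$ on its symmetry axis $x=0$. By [6], the motion splits into a linear flow of two angles $(\phi_x,\phi_y)$ modulo 1, with winding number $\rho$, and the dynamics of the sign $s$ of $x$. We take the period of $|x|$ as the unit of time. Then $|x|$ is proportional to $f(\phi_x)=\min(2\phi_x,2-2\phi_x)$, and $s$ flips when $\phi_x=0$ and $0<\phi_y<\beta$. Let $\Phi=-1$ on $(0,\beta)$ and $\Phi=1$ on the rest of the circle. The AF of the sign is

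$$R(n)=\int_0^1\prod_{j=0}^{n-1}\Phi(\phi+j\rho)\,d\phi . \tag{1}$$

We write $R_x(\tau)$ for the normalized AF of $x$ in continuous time. Our results are the following.

**(A)** *For every $\beta\in(0,1)$ there is $\gamma=\gamma(\beta)\in(0,1/2]$ such that, for almost every $\rho$,*

$$|R(n)|=n^{-\gamma+o(1)},\qquad |R_x(\tau)|=\tau^{-\gamma+o(1)} \tag{2}$$

*along sets of integers $n$ and of real $\tau$ of density one. The exponent is the same for all irrational $\beta$, and $\gamma(1/2)=1/2$. For $\beta=1/2$ the first formula refers to even $n$, since $R$ vanishes at odd $n$.*

**(B)** *Let $X$ be a connected finite branched cover of a flat torus, of genus at least two. Let $\pi:X\to\mathbb T$ be the projection to the largest intermediate torus. There is $\gamma_X>0$ such that the flow $S_\tau$ in almost every direction satisfies*

$$\Big|\int_X f_1\,(f_2\circ S_\tau)\Big|\le\tau^{-\gamma_X+o(1)}\|f_1\|_{\rm Lip}\|f_2\|_{\rm Lip} \tag{3}$$

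*along a set of $\tau$ of density one, for all Lipschitz $f_1,f_2$ such that $f_2$ sums to zero on the fibres of $\pi$. The spectrum on the orthogonal complement of $L^2(\mathbb T)$ is purely singular continuous. For the barrier billiard $\gamma_X=\gamma(\beta)$, so that (3) is sharp.*

Statement (B) contains the conjecture of [6].

We use coordinates $(\xi,\eta)$ in which the flow is vertical with unit speed and $\mathbb T=\mathbb R^2/\Lambda$, with $\Lambda$ spanned by $(1,0)$ and $(-\rho,1)$. Changing $\rho$ amounts to a shear. Let $\Sigma\subset\mathbb T$ be the set of branch points and put $Z=\Sigma-\Sigma$. For the barrier billiard, $X$ is the double cover whose sheets $s=\pm1$ are exchanged along the slit $J=[0,\delta]$, where $\delta=(\beta,0)$. Thus $Z=\{0,\pm\delta\}$.

For $w\notin Z$ the surface of pairs

$$\hat Y(w)=\{(P,P')\in X\times X:\ \pi(P')=\pi(P)+w\} \tag{4}$$

is a cover of $\mathbb T$ branched over $\Sigma$ and $\Sigma-w$. All points above these two sets are regarded as marked. For $w=(0,\tau)$ the surface contains the graph $G$ of $S_\tau$. The boundary of $G$ lies over vertical segments of length $\tau$ that end at the points of $\Sigma$.

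Let $Y$ denote $\hat Y$ or one of its quotients introduced below. Let $\langle c,c'\rangle=\int c\wedge c'$, and let $V(w)\subset H^1(Y(w),\mathbb R)$ be the space of classes orthogonal to $d\xi$ and $d\eta$ for this pairing. Moving $w$ in the complement of $Z$ transports these spaces into each other and preserves integer classes. We need three facts.

(i) Put $g_t={\rm diag}(e^t,e^{-t})$. Let $|\cdot|_t$ be Euclidean length after applying $g_t$, and let $d_t(w)$ be the corresponding distance from $w$ to $Z$. The Hodge norm $\|c\|_t$ is the least $L^2$ norm on $g_tY$ of a closed form in the class $c$. It satisfies $|\langle c,c'\rangle|\le\|c\|_t\|c'\|_t$, and a quasiconformal map of dilatation $k$ changes it by a factor at most $\sqrt k$. Hence $\|c\|_{t'}\le e^{|t-t'|}\|c\|_t$.

Moreover, transport along a segment from $w$ to $w'$ with $|w'-w|_t\le d_t(w)/2$ changes $\|\cdot\|_t$ by a factor at most 2. Indeed, the map

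$$z\mapsto z-(w'-w)\max\{0,\,1-{\rm dist}_t(z,\Sigma-w)/d_t(w)\}$$

fixes $\Sigma$, carries $\Sigma-w$ to $\Sigma-w'$, and has dilatation at most 3.

(ii) Chaika and Eskin [19] proved the following for every flat surface and almost every direction. The orbit under $g_t$ equidistributes in the $SL(2,\mathbb R)$ orbit closure, for an invariant probability measure of full support. The conclusions of Oseledets' theorem also hold on cohomology, with exponents depending only on this closure. Shears may replace rotations here, since the resulting orbits are asymptotic.

Let $\ell_t$ be the length of the shortest segment joining marked points of $g_tY$. As $\log\ell_t$ is Lipschitz, equidistribution forces $\ell_t=e^{-o(t)}$. Let $\lambda$ be the largest exponent on $V$. Then $0\le\lambda<1$ [16], and

$$M_t(w):=\sup_{c\in V}\frac{\|c\|_t}{\|c\|_0}=e^{\lambda t+o(t)},\qquad \|c\|_{t'}\le e^{\lambda(t-t')+o(t)}\|c\|_t\quad(0\le t'\le t). \tag{5}$$

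By Fubini's theorem, for almost every $\rho$ this holds for almost every $w\in\mathbb T$, and also for almost every $w$ on the circle $\mathcal C=\{\eta=0\}$. A fixed vertical segment has $|\cdot|_t$-length $O(e^{-t})$, whereas $d_t\ge\ell_t$. So by (i), $\lambda$ does not change when $w$ moves vertically. By ergodicity it is almost everywhere constant. We put $\gamma=1-\lambda$.

(iii) For almost every $\rho$, the continued fraction denominators satisfy $q_{k+1}=q_k^{1+o(1)}$, and $q_{k+1}/q_k$ is unbounded. The number of $n\le N$ with $n\rho$ in an arc $I$ differs from $N|I|$ by at most $N^{o(1)}$, uniformly in $I$ [20].

We now specialize to the barrier billiard. Let $Y(w)$ be the quotient of $\hat Y(w)$ by the simultaneous exchange of sheets in both factors. It is the double cover of $\mathbb T$ on which $\sigma=s(P)s(P')$ flips across the slits $J$ and $J-w$. It has genus three, and $V$ is the four-dimensional space of classes that are odd under $\sigma\to-\sigma$.

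The reflection $z\mapsto\delta-w-z$ swaps the slits and lifts to an involution of $Y$ with eight fixed points. Hence $Y$ is the orientation cover of a quadratic differential on the sphere with eight simple poles and two double zeros. For any invariant family of such covers, the three nonnegative exponents add up to a quarter of the number of poles [21, Theorem 3]. They are therefore $1$, $\lambda$ and $1-\lambda$, which gives $0<\gamma\le1/2$.

If $w\in\mathcal C$ and $1,\beta,w_1$ are rationally independent, then the $SL(2,\mathbb Z)$ orbit of $(\delta,w)$ is dense modulo $2\Lambda$. This follows from Kronecker's theorem, applied to the two elementary shears in turn. So the orbit closure of $Y(w)$, and with it $\gamma$, is the same for all irrational $\beta$.

For $\beta=1/2$ we have $\Phi(\phi+1/2)=-\Phi(\phi)$. Thus $R(n)=0$ for odd $n$, and $Y(w)$ has the further involution

$$(z,\sigma)\mapsto\big(z+\delta,\ (-1)^{\lfloor\eta\rfloor+\lfloor\eta+w_2\rfloor}\sigma\big). \tag{6}$$

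It is periodic in $w$ under the sublattice $\Lambda_0\subset\Lambda$ of vectors of even height. The quotients by (6), and by (6) composed with $\sigma\to-\sigma$, have genus two and two simple zeros. Their cohomologies split $V$ into two planes. For such surfaces the second exponent is always $1/2$ [21,22], so $\gamma(1/2)=1/2$. In the proof of (A) for this $\beta$, we replace $V$ by the plane invariant under (6), let $w$ range over $\mathbb R^2/\Lambda_0$, and consider only even $n$.

The point $w_n=(0,n)\equiv(n\rho,0)$ lies on $\mathcal C$. Discarding countably many $\rho$, we assume that the ray $(0,\tau)$, $\tau>0$, misses $Z$. Define

$$a=\sigma\,d\eta\quad(w\in\mathcal C),\qquad b_\tau=(2\cdot\mathbf 1_G-1)\,d\xi\quad(w=(0,\tau)).$$

Both forms are closed, because $\sigma$ jumps only across horizontal segments and $\mathbf 1_G$ only across vertical ones. Both belong to $V$, at $\tau=n$ also when $\beta=1/2$. On $G$ the function $\sigma$ is the product of the signs collected along the orbit. Hence

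$$\langle b_n,a\rangle=2R(n). \tag{7}$$

The class $b_\tau$ is parallel along the ray: a small increase of $\tau$ only prolongs the boundary of $G$ at its ends, which does not alter the periods. The class $a$ has integer periods and is parallel along $\mathcal C\setminus Z$. It is nonzero, as one sees on the closed curve over an arc that joins two branch points across the strip $0<\eta<1$.

The forms themselves give $\|b_n\|_t\le\sqrt2e^{-t}$ and $\|a\|_0\le\sqrt2$. With (7) we obtain, for all $t$,

$$|R(n)|\le e^{-t}M_t(w_n). \tag{8}$$

The bound on $b_n$ is nearly attained at $T=\log N$:

$$\|b_n\|_T\ge N^{-1-o(1)}\qquad\text{uniformly for }1\le n\le N. \tag{9}$$

To see this, let $(\theta,q)\in\Lambda$ be the vector of the last convergent with $q<4N$. By (iii), $N^{-1-o(1)}\le|\theta|\le1/(4N)$. Each of the two segments under $\partial G$ meets a fraction at most $n|\theta|\le1/4$ of the closed geodesics in this direction. So a cylinder of area at least $1/4$ avoids both. It lifts to a cylinder in $G$, on whose closed geodesics $b_n$ has period $\theta$. After applying $g_T$ these have length at most 5. By the Cauchy–Schwarz inequality, every closed form in the class has $L^2$ norm at least $|\theta|/10$, which proves (9).

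To exclude cancellations in (7) we study the monodromy group $\Gamma$, that is, the action on $V$ of loops in the $w$-torus punctured at $Z$. Start from $w=(0,r)$ with $r$ small. Then $Y$ consists of two copies of $\mathbb T$ glued along two short vertical slits. Loops around the two slits have the same class $e_0$, up to sign. We identify homology and cohomology.

Suppose $\beta\ne1/2$. Move $w$ straight towards each of the points $-\delta$, $-\delta+(1,0)$ and $-\delta-(-\rho,1)$. In each case exactly two branch points collide, along an arc that joins the two slits. The closed curves $e_1,e_2,e_3$ over these arcs meet $e_0$ once. Modulo $e_0$, and with suitable orientations, $e_2-e_1$ and $e_3-e_1$ are the odd lifts of a basis of $H_1(\mathbb T)$. Thus $e_0,\dots,e_3$ is a basis of $V$ with $\langle e_0,e_j\rangle\ne0$ for $j\ge1$. By the Picard–Lefschetz formula, the loops around $0$ and around the three points act as

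$$U_j=1+k_jE_j,\qquad E_jc=\langle c,e_j\rangle e_j,\qquad k_j\ne0 .$$

For $\beta=1/2$ the set $Z$ is a lattice in the plane, and the quotient by (6) consists of two copies of $\mathbb R^2/Z$ glued along one slit. Moving $w$ towards two generators of $Z$ gives a basis $e_0,e_1$ of $V$ with the same properties.

In both cases the products $E_iE_0E_j$, $E_iE_0$, $E_0E_j$ and $E_0$, with $i,j\ge1$, are nonzero multiples of all the maps $c\mapsto\langle c,e_j\rangle e_i$ with $i,j\ge0$. They therefore span ${\rm End}\,V$, and they still do so modulo any large prime $p$. Let $\Gamma_p$ be the reduction of $\Gamma$ modulo $p$, and let $L$ be a nonzero linear form on matrices modulo $p$. Since $U_j^m=1+mk_jE_j$, for every $h\in\Gamma_p$ the expression

$$L\Big(h\prod_{i\ge1}U_i^{m_i}\;U_0^{m_0}\prod_{j\ge1}U_j^{m'_j}\Big)$$

is a nonzero polynomial of degree at most 7 in the exponents. It vanishes for at most a fraction $7/p$ of their values. Averaging over $h$ gives

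$$\#\{h\in\Gamma_p:L(h)=0\}\le 7|\Gamma_p|/p. \tag{10}$$

Fix a small $\kappa>0$. For given $t$, cut $\mathcal C$ into arcs of length $\kappa e^{-t}$, ignoring the remainder. Call an arc *$t$-regular* if $d_t\ge\kappa$ at its centre. There are $O(\kappa e^t+1)$ points of $Z$ within height $2\kappa e^t$ of $\mathcal C$, counted modulo $(1,0)$. So the other arcs have total length $O(\kappa)$. The key step is the following statement.

**(C)** *Let $p$ be a large prime. For almost every $\rho$ there are $K,c_0>0$ and a set $\mathcal T$ of times, meeting $[(1-2\epsilon)T,(1-\epsilon)T]$ for every small $\epsilon>0$ and all large $T$, with the following property. Let $t\in\mathcal T$, and choose a parallel section $u\ne0$ of $V$ on each $t$-regular arc. Then*

$$|\langle b_n,u\rangle|\ge c_0\|b_n\|_t\|u\|_t \tag{11}$$

*for all but $14N/p+Ke^t$ of those $n\le N$ for which $w_n$ lies in a $t$-regular arc.*

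For the proof, let $W$ be the connected cover of the $w$-torus with group $\Gamma_p$, with the points over $Z$ marked. It is the shear of a fixed flat surface. By [23], some rotated copy $W_*$ of that surface has a uniquely ergodic vertical flow without saddle connections.

There are then $K$ and a relatively compact neighbourhood of $W_*$ with the following property. On each of its surfaces, every vertical segment of length $K$ crosses every horizontal segment of length $\kappa$ between $2/3$ and $4/3$ times the mean number $K\kappa/{\rm area}$. Otherwise, normalized crossing measures of longer and longer segments would converge to a second invariant transverse measure on $W_*$. Let $\mathcal T$ be the set of $t$ for which $g_tW$ lies in this neighbourhood. The equidistribution in (ii) shows that $\mathcal T$ meets the stated intervals.

Take $t\in\mathcal T$, a $t$-regular arc $I$, and a time window of length $Ke^t$. Let $n_1<n_2<\dots$ be the visits of $w_n$ to $I$ within the window. Transport the classes $b_{n_k}$ along $I$ to its centre, which changes norms by a factor at most 2. Since $b_\tau$ is parallel along the ray, they become $h_kb_{n_1}$ with $h_k\in\Gamma$. The residue of $h_k$ modulo $p$ records which lift of $I$ is crossed by the lifted ray in $W$. By the choice of $\mathcal T$, each residue accounts for at most a fraction $2/|\Gamma_p|$ of the visits.

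The punctured $w$-torus at time $t$, and the surface $g_tY$ at the centre of $I$, range over compact families. So the integer lattice in $V$ has a basis in which $\|\cdot\|_t$ is uniformly comparable to the Euclidean norm. The loops defining the $h_k$ have bounded length, and they can be pushed a fixed distance away from $Z$. By (i), the $h_k$ and their inverses are bounded. Hence only finitely many integer matrices can represent the $h_k$ and the form $\langle\cdot,\cdot\rangle$.

If a set of these matrices $h$ spans ${\rm End}\,V$, then $\max_h|\langle hb,u\rangle|\ge c_1\|b\|_t\|u\|_t$ for all $b$ and $u$. By finiteness, one constant $c_1>0$ serves for all such sets. So if $c_0$ is small, the $h_k$ of the visits violating (11) do not span. They satisfy a linear equation with coprime integer coefficients. By (10) they make up at most a fraction $14/p$ of the visits. Summing over arcs and complete windows, and discarding the last incomplete window, proves (C).

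We can now prove (A). Fix $\epsilon,\kappa,p$, let $N\to\infty$, and choose $t\in\mathcal T$ between $(1-2\epsilon)\log N$ and $(1-\epsilon)\log N$. Keep the $t$-regular arcs whose centres also satisfy $d_0\ge\kappa$. By (i), $M_t$ differs on such an arc by a factor at most 4 from its value at the centre. Discard those on which $|\log M_t-\lambda t|>\epsilon t$ at every point. By (5) their total length tends to zero.

There are $O(N^{1-\epsilon})$ arcs. By (iii), the remaining ones contain $w_n$ for all $n\le N$ except a fraction $O(\kappa)+o(1)$. For these $n$, Eq. (8) gives

$$|R(n)|\le16\,e^{(\lambda-1+\epsilon)t}\le N^{-\gamma+3\epsilon+o(1)} .$$

For the lower bound we use (C) twice. First choose $u$ with $\|u\|_t=M_t\|u\|_0$ at the centre of each arc. From (11), (i) and (9),

$$\|b_n\|_0\ge\frac{|\langle b_n,u\rangle|}{\|u\|_0}\ge\frac{c_0}{16}\,e^{(\lambda-\epsilon)t}\|b_n\|_t\ge N^{-\gamma-5\epsilon-o(1)} .$$

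Next apply (C) at one fixed time $t_0\in\mathcal T$, with $u=a$. There are finitely many arcs, so $\|a\|_{t_0}$ is bounded below on the regular ones. Eq. (7) then gives $|R(n)|\ge{\rm const}\cdot\|b_n\|_0$.

Altogether we have excluded a fraction $O(\kappa+1/p)+o(1)$ of the $n\le N$. Let $\kappa\to0$ and $p\to\infty$ along sequences. For every $\epsilon>0$, the inequalities $n^{-\gamma-\epsilon}\le|R(n)|\le n^{-\gamma+\epsilon}$ then hold outside a set of density zero. A diagonal choice of $\epsilon$ gives the first formula in (2).

For $0\le v<1$, the factorization $x=s|x|$ gives

$$R_x(n+v)=A(v)R(n)+A(1-v)R(n+1),\qquad A(v)=3\int_0^{1-v}f(y)f(y+v)\,dy .$$

On $[0,1/2]$ we have $A(v)=1-6v^2+6v^3$ and $A(1-v)=2v^3$, and the other half of the interval is symmetric. These cubics are linearly independent. Hence $|R_x(n+v)|\ge n^{-\epsilon}\max(|R(n)|,|R(n+1)|)$ outside a set of $v$ of measure $O(n^{-\epsilon/3})$. The maximum is $n^{-\gamma+o(1)}$ along a set of density one, also for $\beta=1/2$. This proves (A).

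We turn to (B), taking $Y=\hat Y$ and $\gamma_X=1-\lambda$. Since $\mathbb T$ is maximal, the loops around $\Sigma$ and their conjugates permute the $D$ sheets of $X$ transitively. In (4) the loops around $\Sigma$ and around $\Sigma-w$ act separately on $P$ and $P'$, so $\hat Y(w)$ is connected.

Put $F=f_1(P)f_2(P')$ and $b=(\mathbf 1_G-1/D)\,d\xi$. Then $F$ has zero mean, $b$ is closed with class in $V$, and the correlation in (3) equals $\int b\wedge F\,d\eta$. Following Forni [16], we use the harmonic representatives $\omega_j$ of $b$ on $g_j\hat Y$ and write, for integer $t$,

$$b=\omega_0+\sum_{j=0}^{t-1}(\omega_{j+1}-\omega_j)+(b-\omega_t).$$

Each difference is an exact form $d\psi$. By (i), the $j$th has $L^2$ norm $O(\|b\|_j)$ on $g_j\hat Y$. The last has norm $O(e^{-t})$ on $g_t\hat Y$.

A closed curve shorter than $\ell_j$ bounds a disc of nonpositive curvature. Cheeger's inequality therefore gives $\|\psi\|_{L^2}\le C\ell_j^{-1}\|d\psi\|_{L^2(g_j\hat Y)}$ for $\psi$ of zero mean. Also $\int d\psi\wedge F\,d\eta=-\int\psi\,\partial_\xi F$, and $g_j$ preserves area. Consequently

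$$\Big|\int b\wedge F\,d\eta\Big|\le C\|F\|_{\rm Lip}\Big(\sum_{j=0}^{t}\ell_j^{-1}\|b\|_j+\ell_t^{-1}e^{-t}\Big). \tag{12}$$

By (ii) there is a set of $w$ of measure larger than $1-\kappa$ on which, with a fixed $C_1$,

$$\ell_j\ge e^{-\epsilon j}/C_1,\qquad\|c\|_j\le C_1e^{\lambda(t-j)+\epsilon t}\|c\|_t\qquad(c\in V,\ j\le t).$$

Take $t=\lfloor(1-2\epsilon)\log N\rfloor$. By (i), these bounds persist for this $t$, with a larger constant, when $w$ moves horizontally by at most $r=e^{-(1+\epsilon)t}/(2C_1)$.

The enlarged set meets each horizontal circle in at most $1/r=O(N^{1-\epsilon})$ arcs. By (iii), applied on each circle, it contains $(0,\tau)$ for all $\tau\le N$ except a fraction $\kappa+o(1)$. For these $\tau$, since $\|b\|_t=O(e^{-t})$, the right side of (12) is $O(t\,e^{(\lambda-1+2\epsilon)t})\|F\|_{\rm Lip}$. Letting $\kappa$ and $\epsilon$ tend to zero proves (3).

The admissible functions $f_2$ are dense in the complement of $L^2(\mathbb T)$. By Wiener's theorem the spectrum there is continuous. Singularity follows from a standard rigidity argument, compare [9]. By (iii) there are vectors $(\theta,q)\in\Lambda$ with $q\to\infty$ and $q|\theta|\to0$. Outside a set of measure $O(q|\theta|)$, an orbit segment of length $D!\,q$ can be deformed, without crossing $\Sigma$, into $D!$ turns of a closed geodesic of $\mathbb T$ followed by a horizontal segment of length $D!\,|\theta|$. The $D!$ turns lift to a closed curve in $X$. So $S_{D!\,q}$ tends to the identity in measure, and the Riemann–Lebesgue lemma excludes an absolutely continuous component.

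Finally, for the barrier billiard the space $V$ of $\hat Y$ is the direct sum of that of the genus-three quotient and two copies of that of $X$. The latter have exponent $1/2$, which does not exceed $1-\gamma(\beta)$. Hence $\gamma_X=\gamma(\beta)$, and the proof of (B) is complete.

The result has a direct meaning for the billiard. Release particles with a common momentum, spread uniformly along the section $\phi_x=0$ on one side of the barrier. After $n$ periods, the relative excess on the initial side is $R(n)$. For $\beta=1/2$ and typical even $n$ it is of order $n^{-1/2}$. This is the order that would result if the $2n$ intervals on which the integrand of (1) is constant carried independent signs, although the system has zero entropy.

Eq. (2) also shows that the integrated AF, $n^{-1}\sum_{j\le n}|R(j)|^2$, is at least $n^{-2\gamma-o(1)}$. Its decay exponent, the correlation dimension $D_2$, is therefore at most $2\gamma$. The numerical mean $D_2\approx0.47$ reported in [6] for $\beta=1/2$ lies well below $2\gamma=1$. This suggests that $D_2$ is set by the rare resonant times. We have no closed form for $\gamma(\beta)$ when $\beta\ne1/2$, and we have proved a matching lower bound in (3) only for barrier billiards.

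In summary, the singular continuous spectrum of the barrier billiard comes with an exact decay law at almost all times. The exponent is a Lyapunov exponent of the surface of pairs, and it equals $1/2$ for a barrier of half the height. The same construction bounds the correlations in every almost-integrable billiard.

[1] P. J. Richens and M. V. Berry, Physica D **2**, 495 (1981).

[2] A. Katok, Israel J. Math. **35**, 301 (1980).

[3] F. Arana-Herrera, J. Chaika and G. Forni, arXiv:2410.11117.

[4] E. Gutkin, Physica D **19**, 311 (1986).

[5] J. H. Hannay and R. J. McCraw, J. Phys. A **23**, 887 (1990).

[6] J. Wiersig, Phys. Rev. E **62**, R21 (2000); arXiv:nlin/0003032.

[7] G. W. Riley, J. London Math. Soc. **17**, 152 (1978).

[8] M. Guenais and F. Parreau, arXiv:math/0605250.

[9] S. Ferenczi and P. Hubert, arXiv:2010.01860.

[10] G. Forni, arXiv:1908.11040.

[11] A. I. Bufetov and B. Solomyak, arXiv:1908.09347.

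[12] A. Avila, G. Forni and P. Safaee, arXiv:2105.10547.

[13] U. Feudel, A. Pikovsky and A. Politi, J. Phys. A **29**, 5297 (1996).

[14] J. R. Chapman and A. H. Osbaldestin, Physica D **180**, 71 (2003).

[15] A. Zorich, Ergodic Theory Dynam. Systems **17**, 1477 (1997).

[16] G. Forni, Ann. of Math. **155**, 1 (2002).

[17] V. Delecroix, P. Hubert and S. Lelièvre, Ann. Sci. Éc. Norm. Supér. **47**, 1085 (2014).

[18] I. Rivin, Duke Math. J. **142**, 353 (2008).

[19] J. Chaika and A. Eskin, J. Mod. Dyn. **9**, 1 (2015), Theorems 1.1 and 1.2.

[20] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, New York, 1974).

[21] A. Eskin, M. Kontsevich and A. Zorich, Publ. Math. IHÉS **120**, 207 (2014). Their regularity hypothesis always holds, by A. Avila, C. Matheus and J.-C. Yoccoz, Geom. Funct. Anal. **23**, 1705 (2013).

[22] M. Bainbridge, Geom. Topol. **11**, 1887 (2007).

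[23] S. Kerckhoff, H. Masur and J. Smillie, Ann. of Math. **124**, 293 (1986).
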